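\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{^{\top}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Classes of random symmetric $p$-adic matrices]{Short proofs for the distribution of classes of random symmetric $p$-adic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For odd $p$, Kovaleva found the distributions of the $\ZZ_p$-class and of the $\QQ_p$-class of a Haar random symmetric matrix over $\ZZ_p$. We give a short proof of each theorem. For the first, we compute one probability in two ways to show that the normalised measure of a class is multiplicative over Jordan blocks. For the second, we obtain a three-term recurrence in the size of the matrix by inspecting its first row. Neither proof depends on the other.
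\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a non-square $r\in\ZZ_p^\times$. Let $\chi$ be the quadratic character of $\ZZ_p^\times$, and put $\varepsilon=\chi(-1)$. We write $S_n$ for the additive group of symmetric $n\times n$ matrices over $\ZZ_p$, and $K_n$ for $\GL_n(\ZZ_p)$. Two matrices $X,X'\in S_n$ are \emph{$\ZZ_p$-equivalent}, in symbols $X\sim X'$, if $X'=UXU\T$ for some $U\in K_n$. Let $\one_m^+$ be the identity matrix of size $m$, and let $\one_m^-=\diag(1,\ldots,1,r)$. Each non-singular class contains exactly one matrix of the form
\begin{equation}\label{canon}
\Sigma S=\one_{m_0}^{s_0}\oplus p\,\one_{m_1}^{s_1}\oplus p^2\,\one_{m_2}^{s_2}\oplus\cdots,
\end{equation}
where $s_k=+$ whenever $m_k=0$; see \cite[Chapter 8]{Cas}. Here $\Sigma=\diag(p^{k_1},\ldots,p^{k_n})$, with $k_1\le\cdots\le k_n$, lists the elementary divisors, $m_k=\#\{j:k_j=k\}$, and $S$ records the signs. Allowing $U\in\GL_n(\QQ_p)$ gives \emph{$\QQ_p$-equivalence}, whose classes are labelled by the discriminant $d(X)\in\{1,r,p,pr\}$ and the Hasse invariant $c(X)\in\{\pm1\}$.

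A \emph{Haar matrix} is a random element of $S_n$ whose entries on and above the diagonal are independent and Haar distributed on $\ZZ_p$. It is almost surely non-singular, and we are interested in the law of its class.

For matrices without symmetry, Evans \cite{Eva} described the elementary divisors by a Markov chain. For symmetric matrices, Clancy, Kaplan, Leake, Payne, and Wood \cite{CKLPW} found the law of the cokernel $H$ with its duality pairing $\delta$. Their formula is in terms of $|\mathrm{Aut}(H,\delta)|$, and the pair $(H,\delta)$ does not see the sign $s_0$. Kovaleva \cite{Kov} gave explicit formulae for the laws of both the $\ZZ_p$-class and the $\QQ_p$-class. By the orbit-stabiliser theorem, the first of these is equivalent to the classical evaluation of the local density in the mass formula, for which see Pall \cite{Pal}, Conway and Sloane \cite{CS}, and Kitaoka \cite[Section 5.6]{Kit}. The second contains, for odd $p$, the isotropy probabilities of Bhargava, Cremona, Fisher, Jones, and Keating \cite{BCFJK}. Drakengren and Fisher \cite{DF} applied it to isotropic subspaces of any dimension.

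The purpose of this paper is to give simpler proofs of Kovaleva's two theorems. Put
\[
\pi_n=\frac{|\GL_n(\FF_p)|}{p^{n^2}}=\prod_{i=1}^n(1-p^{-i}),\qquad
\alpha_m^s=\frac{|\mathrm{O}_m^s(\FF_p)|}{p^{m(m-1)/2}},\qquad
\beta_m=\prod_{i=1}^{\lfloor m/2\rfloor}(1-p^{-2i}),
\]
where $\mathrm{O}_m^s(\FF_p)$ is the stabiliser of $\one_m^s$ in $\GL_m(\FF_p)$, and $\pi_0=\alpha_0^+=1$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{Kov}}]\label{main}
Let $X\in S_n$ be a Haar matrix. For every canonical form \eqref{canon} of size $n$,
\[
\PP\{X\sim\Sigma S\}=\frac{\pi_n}{\prod_{k\ge0}\alpha_{m_k}^{s_k}}\ \prod_{j=1}^n p^{-k_j(n-j+1)}.
\]
\end{thm}

\begin{cor}[{\cite[Corollary 1.2]{Kov}}]\label{eldiv}
In the same notation,
\[
\PP\{X\in K_n\Sigma K_n\}=\frac{\pi_n}{\prod_{k\ge0}\beta_{m_k}}\ \prod_{j=1}^n p^{-k_j(n-j+1)}.
\]
\end{cor}

The proof in \cite{Kov} counts the solutions of $U\Sigma SU\T=\Sigma S$ modulo a high power of $p$. It writes this equation as a block system, shows that the Jacobian has full rank, and lifts solutions by the multivariate Hensel lemma. The routes through \cite{CKLPW} and through local densities also require the order of an automorphism group modulo a power of $p$.

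We do not compute this order. Instead we show that $w(D)=\PP\{X\sim D\}/\pi_n$ satisfies
\[
w(A\oplus C)=w(A)\,w(C)\qquad\text{if $\det A$ is a unit and $C\equiv0\bmod p$}.
\]
Up to a common factor, both sides equal the probability that $X\sim A\oplus C$ and that the upper left corner of $X$, of the same size as $A$, is invertible. The theorem follows at once, and the only counting takes place over $\FF_p$. The whole proof consists of Lemmas \ref{schur}--\ref{cancel} and Section \ref{zp}, and it quotes no result on quadratic forms.

\begin{thm}[{\cite[Theorem 1.3]{Kov}}]\label{rational}
Let $X\in S_n$ be a Haar matrix with $n\ge1$, and let $\rho_n(a,b)=\PP\{d(X)=a,\ c(X)=b\}$. Put
\[
t=\frac1p,\qquad \nu=\Big\lceil\frac n2\Big\rceil,\qquad h_\nu=\prod_{i=1}^{\nu}\frac{1-t^{2i-1}}{1-t^{2i}}.
\]
For odd $n$,
\[
4\rho_n(a,b)=\begin{cases}
\dfrac1{1+t}+b\,h_\nu, & a\in\{1,r\},\\[3mm]
\dfrac t{1+t}+b\,\varepsilon^{\nu-1}t^\nu h_\nu, & a\in\{p,pr\}.
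\end{cases}
\]
For even $n$, writing $z=\chi(a)(\varepsilon t)^{\nu}$ when $a\in\{1,r\}$,
\[
4\rho_n(a,b)=\begin{cases}
\dfrac{(1+z)(1-t^2z)}{(1+t)(1-t^{n+1})}+b\,(1+z)h_\nu, & a\in\{1,r\},\\[3mm]
\dfrac{t(1-t^n)}{(1+t)(1-t^{n+1})}, & a\in\{p,pr\}.
\end{cases}
\]
\end{thm}

To pass to the notation of \cite{Kov}, note that $h_\nu=\pi_n/(\beta_{n+1}\beta_{n-1})$ for odd $n$. For even $n$ we have $(1+z)h_\nu=2\pi_n/(\beta_n\alpha_n^{\chi(a)})$, by \eqref{orth} below.

Kovaleva deduces Theorem \ref{rational} from Theorem \ref{main}, through a recurrence that involves all smaller dimensions. She evaluates the resulting sums using the rank distributions of alternating matrices over $\FF_p$ and of rectangular matrices over $\FF_{p^2}$. The recurrences of \cite{DF} are solved by adapting her method. In Section \ref{qp} we look only at the first row of $X$. This relates dimension $n$ to dimensions $n-1$ and $n-2$, so there are no sums to evaluate, and Theorem \ref{main} is not needed. Section \ref{app} contains two brief applications.

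Our tools are standard, and related arguments appear in several places. Splitting off the invertible part of a random matrix and rescaling the rest is the idea behind \cite{Eva}. It is used for quadratic forms in \cite{BCFJK}, \cite{DF} and \cite[Section 3.2]{Kov}, and Lvov and Van Werde \cite[Section 4]{LW} use the splitting for cokernels of symmetric matrices. The multiplicativity of $w$ is the counterpart, for measures of classes, of the classical reduction formulae for local densities \cite[Section 5.6]{Kit}. A double count like ours, for one entry of a form over $\FF_p$, occurs in \cite[Section 4]{DF}. Treating a symmetric matrix one row at a time is familiar from the work of MacWilliams \cite{Mac} and of Brent and McKay \cite{BM} on ranks and determinants. Finally, the averages in Lemma \ref{solve} are special values of local zeta functions of the kind studied by Igusa \cite{Igu} and by Ibukiyama and Saito \cite{IS}. Our contribution is the direct proof of Proposition \ref{rules}(c) and the recurrence of Proposition \ref{threeterm}, which we have not seen elsewhere.

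\section{Preliminaries}

A square matrix over $\ZZ_p$ is \emph{unimodular} if its determinant is a unit. We allow the empty matrix, which has determinant $1$. Both proofs use the Schur complement.

\begin{lem}\label{schur}
Let $X=\left(\begin{smallmatrix}F&G\\G\T&H\end{smallmatrix}\right)\in S_{m+l}$, where $F\in S_m$ is non-singular and $F^{-1}G$ has entries in $\ZZ_p$. Then
\[
X\sim F\oplus Y,\qquad\text{where }\ Y=H-G\T F^{-1}G\in S_l.
\]
If $X$ is a Haar matrix, then conditionally on any such $F$ and $G$, so is $Y$.
\end{lem}

\begin{proof}
We have $X=L(F\oplus Y)L\T$ with $L=\left(\begin{smallmatrix}1&0\\G\T F^{-1}&1\end{smallmatrix}\right)\in K_{m+l}$. Once $F$ and $G$ are fixed, $Y$ is a translate of $H$.
\end{proof}

The next two lemmas are classical. We need only the second, which is part of the classification \eqref{canon}, but we prove both to keep the argument self-contained.

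\begin{lem}\label{root}
If $C,C'\in S_n$ and $C'=(1+pE)C$ for a matrix $E$ over $\ZZ_p$, then $C\sim C'$.
\end{lem}

\begin{proof}
As $p$ is odd, the series $V=\sum_{j\ge0}\binom{1/2}{j}(pE)^j$ converges to an element of $K_n$ with $V^2=1+pE$. The matrix $EC=(C'-C)/p$ is symmetric, so $EC=CE\T$, and hence $VC=CV\T$. Thus $VCV\T=V^2C=C'$.
\end{proof}

\begin{lem}\label{cancel}
Let $A,A'\in S_m$ be unimodular, and let $C,C'\in pS_l$.
\begin{enumerate}[\upshape(a)]
\item If the reductions of $A$ and $A'$ are equivalent over $\FF_p$, then $A\sim A'$.
\item If $A\oplus C\sim A'\oplus C'$, then $A\sim A'$ and $C\sim C'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) After lifting the change of basis we may assume $A'\equiv A\bmod p$. Then $A'A^{-1}\equiv1\bmod p$, and Lemma \ref{root} applies.

(b) Let $\left(\begin{smallmatrix}P&Q\\R&T\end{smallmatrix}\right)\in K_{m+l}$ carry $A\oplus C$ to $A'\oplus C'$, so that
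\[
A'=PAP\T+QCQ\T,\qquad 0=RAP\T+TCQ\T,\qquad C'=RAR\T+TCT\T.
\]
The first equation gives $A'\equiv PAP\T\bmod p$. So $P$ is unimodular, and $A\sim A'$ by (a). The second gives $R=TCZ$ for the integral matrix $Z=-Q\T(AP\T)^{-1}$. In particular $R\equiv0\bmod p$, so $T$ is unimodular. The third now reads $C'=T(1+CZAZ\T)CT\T$, and $C\sim C'$ by Lemma \ref{root}.
\end{proof}

We close with two textbook facts, neither of which is used for Theorem \ref{main}. First, the orders of the finite orthogonal groups \cite{Mac} are given for $m\ge1$ by
\begin{equation}\label{orth}
\frac{2\beta_m}{\alpha_m^s}=\begin{cases}1,& m\text{ odd},\\ 1+s(\varepsilon/p)^{m/2},& m\text{ even}.\end{cases}
\end{equation}
Second, a non-singular symmetric matrix $X$ over $\QQ_p$ is $\QQ_p$-equivalent to some $\diag(a_1,\ldots,a_n)$. The square class $d(X)$ of $\prod_i a_i$ and the sign $c(X)=\prod_{i<j}\langle a_i,a_j\rangle$ depend only on the $\QQ_p$-class of $X$. Here $\langle\cdot,\cdot\rangle$ is the Hilbert symbol, and for units $u,v$,
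\begin{equation}\label{hilbert}
\langle u,v\rangle=1,\qquad\langle u,pv\rangle=\chi(u),\qquad\langle pu,pv\rangle=\varepsilon\chi(uv).
\end{equation}
See \cite[Chapters III and IV]{Ser}.

\section{Distribution of equivalence classes}

\subsection{$\ZZ_p$-equivalence}\label{zp}

For $D\in S_n$ put $w(D)=\PP\{X\sim D\}/\pi_n$, where $X$ is a Haar matrix of the same size as $D$. The empty matrix has $w=1$.

\begin{prop}\label{rules}
The function $w$ satisfies the following rules.
\begin{enumerate}[\upshape(a)]
\item $w(pD)=p^{-l(l+1)/2}\,w(D)$ for $D\in S_l$.
\item $w(\one_m^s)=1/\alpha_m^s$.
\item $w(A\oplus C)=w(A)\,w(C)$ if $A\in S_m$ is unimodular and $C\in pS_l$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The class of $pD$ is $p$ times the class of $D$, and $S_l$ has rank $l(l+1)/2$.

(b) By Lemma \ref{cancel}(a), the class of $\one_m^s$ is the full preimage of its orbit over $\FF_p$. Its measure is therefore $p^{-m(m+1)/2}\,|\GL_m(\FF_p)|/|\mathrm{O}_m^s(\FF_p)|=\pi_m/\alpha_m^s$.

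(c) Let $X$ be a Haar matrix of size $n=m+l$. By the \emph{corner} of a matrix we mean its upper left $m\times m$ block. We compute in two ways the probability of the event
\[
\mathcal E=\{X\sim A\oplus C\text{ and the corner of $X$ is unimodular}\}.
\]

If the corner $F$ is unimodular, then $X\sim F\oplus Y$ as in Lemma \ref{schur}. On $\mathcal E$ the rank of $X$ modulo $p$ is $m$, which forces $Y\in pS_l$. By Lemma \ref{cancel}(b), $\mathcal E$ is thus the event that $F\sim A$ and $Y\sim C$. Lemma \ref{schur} gives
\begin{equation}\label{first}
\PP(\mathcal E)=\pi_m w(A)\cdot\pi_l w(C).
\end{equation}

Now take $U$ uniform on $K_n$ and independent of $X$. Replacing $X$ by $UXU\T$ changes neither its law nor its class. Fix a value $X=V(A\oplus C)V\T$ with $V\in K_n$. Modulo $p$, the corner of $UXU\T$ is $PAP\T$, where $P$ is the corner of the uniform element $UV$ of $K_n$. So it is unimodular exactly when $P$ is. A matrix $\left(\begin{smallmatrix}P&Q\\R&T\end{smallmatrix}\right)$ over $\FF_p$ with $P$ invertible is invertible if and only if $T-RP^{-1}Q$ is. Hence the invertible matrices with invertible corner form a proportion $\pi_m\pi_l$ of all matrices, and a proportion $\pi_m\pi_l/\pi_n$ of $\GL_n(\FF_p)$. Therefore
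\begin{equation}\label{second}
\PP(\mathcal E)=\PP\{X\sim A\oplus C\}\cdot\frac{\pi_m\pi_l}{\pi_n}=\pi_m\pi_l\,w(A\oplus C).
\end{equation}
Comparing \eqref{first} with \eqref{second} proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D_k=\bigoplus_{i\ge k}p^{i-k}\one_{m_i}^{s_i}$, a matrix of size $l_k=\#\{j:k_j\ge k\}$. Then $D_0=\Sigma S$, the matrix $D_k$ is empty for large $k$, and $D_k=\one_{m_k}^{s_k}\oplus pD_{k+1}$. By Proposition \ref{rules},
\[
w(D_k)=\frac{p^{-l_{k+1}(l_{k+1}+1)/2}}{\alpha_{m_k}^{s_k}}\,w(D_{k+1}).
\]
Iterate this from $k=0$. The indices $j$ with $k_j\ge k$ are the last $l_k$ ones, so the total exponent of $p^{-1}$ is
\[
\sum_{k\ge1}\frac{l_k(l_k+1)}2=\sum_{k\ge1}\ \sum_{j:\,k_j\ge k}(n-j+1)=\sum_{j=1}^nk_j(n-j+1).\qedhere
\]
\end{proof}

Corollary \ref{eldiv} follows on summing over the signs, since \eqref{orth} gives $1/\alpha_m^++1/\alpha_m^-=1/\beta_m$ for $m\ge1$.

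\subsection{$\QQ_p$-equivalence}\label{qp}

Put $t=1/p$. By a \emph{character} we mean a character of the Witt group of $\QQ_p$. Concretely, this is a function $\varphi$ from non-singular symmetric matrices over $\QQ_p$, of all sizes, to the unit circle, which is constant on $\QQ_p$-classes and satisfies
\[
\varphi(X\oplus Y)=\varphi(X)\varphi(Y),\qquad\varphi(\diag(1,-1))=1.
\]
Its \emph{type} is the pair $(x,y)$ given by its averages on $1\times1$ matrices,
\[
x=\tfrac12\big(\varphi(1)+\varphi(r)\big),\qquad y=\tfrac12\big(\varphi(p)+\varphi(pr)\big).
\]
We write $\EE_n$ for the expectation over a Haar matrix of size $n$.

\begin{prop}\label{threeterm}
Let $\varphi$ be a character of type $(x,y)$, and let $e_n=\EE_n\varphi$. Then $e_0=1$, and for $n\ge1$
\begin{equation}\label{rec}
(1-t^{n+1})\,e_n=(1-t)(x+yt^n)\,e_{n-1}+t(1-t^{n-1})\,e_{n-2},
\end{equation}
the last term being zero when $n=1$.
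\end{prop}

\begin{proof}
Write the first row of the Haar matrix $X$ as $(f,g)$, with $f\in\ZZ_p$ and $g\in\ZZ_p^{n-1}$. Exactly one of four cases occurs.
\begin{enumerate}[(i)]
\item \emph{$f$ is a unit.} This has probability $1-t$. Lemma \ref{schur} splits off $f$ and leaves an independent Haar matrix of size $n-1$. The conditional mean of $\varphi(X)$ is $xe_{n-1}$.

\item \emph{$p\mid f$, and $g$ has a unit entry.} This has probability $t(1-t^{n-1})$. Condition on $(f,g)$, and permute the last $n-1$ coordinates so that $X_{12}$ is a unit. The upper left $2\times2$ block $F$ then has $-\det F\equiv X_{12}^2\bmod p$. So $-\det F$ is the square of a unit, and $F$ is unimodular and $\QQ_p$-equivalent to $\diag(1,-1)$. Lemma \ref{schur} splits off $F$, and the conditional mean is $e_{n-2}$.

\item \emph{$f\in p\ZZ_p^\times$ and $p\mid g$.} This has probability $(1-t)t^n$. As $f^{-1}g$ is integral, Lemma \ref{schur} again splits off $f$. The conditional mean is $ye_{n-1}$.

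\item \emph{$p^2\mid f$ and $p\mid g$.} This has probability $t^{n+1}$. Dividing the first row and the first column by $p$ replaces $(f,g)$ by $(f/p^2,g/p)$. This preserves the $\QQ_p$-class and produces a Haar matrix of size $n$. The conditional mean is $e_n$.
\end{enumerate}
Adding the four contributions gives \eqref{rec}.
\end{proof}

We next express $d$ and $c$ through three well-known characters, which come from Springer's description of the Witt group \cite[Chapter VI]{Lam}. Fix $\iota\in\CC$ with $\iota^2=\varepsilon$. Diagonalise $X$ over $\QQ_p$ as $\diag(u_1,\ldots,u_{n-N},pv_1,\ldots,pv_N)$ with units $u_i,v_j$, and set $u=\prod_i u_i$ and $v=\prod_j v_j$. Define
\[
\eta=(-1)^N,\qquad\gamma_0=\iota^{n-N}\chi(u),\qquad\gamma_1=\iota^N\chi(v),\qquad\sigma=\chi(uv).
\]
The pair $(\eta,\sigma)$ carries the same information as $d(X)$. By \eqref{hilbert} we have $c=\varepsilon^{N(N-1)/2}\chi(u)^N\chi(v)^{N-1}$. Hence
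\begin{equation}\label{dict}
\sigma=\iota^{-n}\gamma_0\gamma_1,\qquad
(c,\ \sigma c)=\begin{cases}(\gamma_1,\ \iota^{-n}\gamma_0),&\eta=1,\\ (\iota^{1-n}\gamma_0,\ \iota^{-1}\gamma_1),&\eta=-1.\end{cases}
\end{equation}
In particular $\eta,\gamma_0,\gamma_1$ are determined by $n$, $d$ and $c$, so they do not depend on the diagonalisation. It is then clear from their definitions that they are characters, as are their products.

\begin{lem}\label{solve}
With $\nu$ and $h_\nu$ as in Theorem \ref{rational},
\begin{gather*}
\EE_n\eta=\frac{(1-t)(1-(-t)^{n+1})}{(1+t)(1-t^{n+1})},\qquad
\EE_n\gamma_0\gamma_1=\EE_n\eta\gamma_0\gamma_1=\begin{cases}\dfrac{t^\nu(1-t)}{1-t^{n+1}},&n\text{ even},\\[2mm]0,&n\text{ odd},\end{cases}\\[1mm]
\EE_n\gamma_1=\EE_n\eta\gamma_1=h_\nu,\qquad\EE_n\gamma_0=(-1)^n\,\EE_n\eta\gamma_0=t^\nu h_\nu.
\end{gather*}
\end{lem}

\begin{proof}
Put $q_n=(1-t^{n+1})e_n$, with $q_{-1}=0$ and $q_0=1-t$. The character $\eta$ has type $(1,-1)$, for which \eqref{rec} reads $q_n=(1-t)q_{n-1}+tq_{n-2}$. The characteristic roots are $1$ and $-t$, and the first formula follows. Both $\gamma_0\gamma_1$ and $\eta\gamma_0\gamma_1$ have type $(0,0)$. Then $q_n=tq_{n-2}$, which gives the second formula.

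Both $\gamma_1$ and $\eta\gamma_1$ have type $(1,0)$. We use induction on $n$ and the relation $(1-t^{2\nu-1})h_{\nu-1}=(1-t^{2\nu})h_\nu$. The right side of \eqref{rec} equals
\begin{align*}
(1-t)h_{\nu-1}+t(1-t^{2\nu-2})h_{\nu-1}&=(1-t^{2\nu})h_\nu&&\text{if }n=2\nu-1,\\
(1-t)h_{\nu}+t(1-t^{2\nu-1})h_{\nu-1}&=(1-t^{2\nu+1})h_\nu&&\text{if }n=2\nu,
\end{align*}
so $e_n=h_\nu$.

Finally, $\gamma_0$ and $\eta\gamma_0$ have types $(0,1)$ and $(0,-1)$. Regard \eqref{rec} as defining rational functions of $t$. Replacing $t$ by $1/t$ and multiplying by $-t^{n+1}$ gives the same recurrence with $x$ and $y$ exchanged. So the solution of type $(0,1)$ is $h_\nu(1/t)=t^\nu h_\nu(t)$. Changing the signs of $x$ and $y$ multiplies $e_n$ by $(-1)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Let $I=(1+\eta)/2$ if $a\in\{1,r\}$, and $I=(1-\eta)/2$ otherwise. Let $s=1$ if $a\in\{1,p\}$, and $s=-1$ otherwise. Then
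\[
4\rho_n(a,b)=\EE_n\big[I\,(1+s\sigma)(1+bc)\big].
\]
By \eqref{dict}, this equals
\begin{align*}
&\EE_n\big[I\,(1+s\iota^{-n}\gamma_0\gamma_1+b\gamma_1+sb\,\iota^{-n}\gamma_0)\big]&&\text{if }a\in\{1,r\},\\
&\EE_n\big[I\,(1+s\iota^{-n}\gamma_0\gamma_1+sb\,\iota^{-1}\gamma_1+b\,\iota^{1-n}\gamma_0)\big]&&\text{if }a\in\{p,pr\}.
\end{align*}
Lemma \ref{solve} supplies every term:
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{ll|cccc}
n&a&\EE_nI&\EE_nI\gamma_0\gamma_1&\EE_nI\gamma_1&\EE_nI\gamma_0\\\hline
\text{odd}&1,r&\frac1{1+t}&0&h_\nu&0\\
\text{odd}&p,pr&\frac t{1+t}&0&0&t^\nu h_\nu\\
\text{even}&1,r&\frac{1-t^{n+2}}{(1+t)(1-t^{n+1})}&\frac{t^\nu(1-t)}{1-t^{n+1}}&h_\nu&t^\nu h_\nu\\
\text{even}&p,pr&\frac{t(1-t^n)}{(1+t)(1-t^{n+1})}&0&0&0
\end{array}
\]
The four rows give the four formulae of the theorem. In the second row we use $\iota^{1-n}=\varepsilon^{\nu-1}$. In the third we use $s\iota^{-n}t^\nu=z$ and $z^2=t^n$, so that $1-t^{n+2}+(1-t^2)z=(1+z)(1-t^2z)$.
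\end{proof}

\section{Applications}\label{app}

\subsection{Elementary divisors at $p=2$}

The local-global results of \cite[Section 4.2]{Kov} take Corollary \ref{eldiv} at $p=2$ as an assumption. Cokernels with pairing at $p=2$ are treated in \cite{CKLPW} by means of the $2$-adic normal form. Our double count gives the required statement without a normal form.

\begin{cor}
Corollary \ref{eldiv} also holds for $p=2$.
\end{cor}

\begin{proof}
In the definitions of $w$ and $\mathcal E$, replace $\ZZ_p$-equivalence by equality of elementary divisors. Rule (a) of Proposition \ref{rules} is unchanged. Rule (b) becomes $w(\one_m^+)=1/\beta_m$, because for every $p$ a proportion $\pi_m/\beta_m$ of the symmetric $m\times m$ matrices over $\FF_p$ is invertible \cite[Theorem 2]{Mac}.

For rule (c), equation \eqref{first} holds because, for unimodular $F$, the matrix $F\oplus Y$ has the elementary divisors of $A\oplus C$ exactly when $Y$ has those of $C$. The proof of \eqref{second} needs only that $X\equiv V(A'\oplus0)V\T\bmod p$ for some $V\in K_n$ and some unimodular $A'\in S_m$. This holds whenever $X$ has rank $m$ modulo $p$: choose a basis whose last $l$ vectors span the kernel of the reduction. Now iterate as in the proof of Theorem \ref{main}.
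\end{proof}

\subsection{Isotropy}

Let $p$ be odd again. As in \cite[Section 4.3]{Kov}, Theorem \ref{rational} recovers the local probabilities of \cite{BCFJK}.

\begin{cor}
For $n=2,3,4$, the quadratic form of a Haar matrix is anisotropic with respective probabilities
\[
\frac12,\qquad\frac t{2(1+t)^2},\qquad\frac{t^3(1-t)}{4(1+t)^2(1-t^5)}.
\]
\end{cor}

\begin{proof}
By \cite[Chapter IV, Theorem 6]{Ser}, the conditions for anisotropy are $d\ne-1$ for $n=2$, $c=-\langle-1,-d\rangle$ for $n=3$, and $(d,c)=(1,-1)$ for $n=4$. For $n=2$ the square class of $-1$ has $z=t$, so its probability is $1/2$. For $n=3$ and $n=4$, Theorem \ref{rational} gives the probabilities
\[
\frac{1-(1+t^2)h_2}2\qquad\text{and}\qquad\frac14\left(\frac{(1+t^2)(1-t^4)}{(1+t)(1-t^5)}-(1+t^2)h_2\right).
\]
It remains to substitute $(1+t^2)h_2=(1+t+t^2)/(1+t)^2$.
\end{proof}

\end{document}
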